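\documentclass[a4paper, 12pt, reqno]{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm{(\roman*)}, leftmargin=*}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks, linktocpage, citecolor=blue, linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\KAut}{KAut}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
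\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\hU}{\widehat{U}}

\title{Real forms up to deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14P05, 14J50, 14J10}
\keywords{Real forms, real structures, deformations, boundedness}

\begin{document}

\begin{abstract}
A smooth complex projective variety of any dimension has only finitely many real forms up to deformation, provided that its real structures preserve a hyperbolic form on a space of divisor classes containing an ample class. If the variety is also infinitesimally rigid, it has finitely many real forms up to isomorphism.
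\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \textit{real forms} of a complex projective variety correspond to its \textit{real structures}, that is, its antiholomorphic involutions, taken up to conjugation. Their number is finite for abelian varieties and minimal surfaces \cite[Appendix D]{DIK00}, for hyperk\"ahler manifolds \cite{CF19}, and whenever the automorphism group has a rational polyhedral fundamental domain on the nef cone \cite{CF19, DGL22}. In general it can be infinite. Lesieutre \cite{Les18} found a sixfold with infinitely many real forms, and examples in every dimension, rational from dimension three on, followed in \cite{DO19, DOY20}. For rational surfaces, Bot \cite{Bot21} showed that the number is unbounded, and Dinh, Oguiso and Yu \cite{DOY21} that it can be infinite. The group $\Aut(X)/\Aut^0(X)$ can likewise fail to be finitely generated \cite{Les18}, even for a rational surface \cite{DOYZ26}.

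These examples leave open the coarser finiteness statement, which is the one that governs the topology of real loci:

\begin{question} \label{question}
Does a smooth complex projective variety have only finitely many real forms up to deformation?
\end{question}

The answer is positive for curves and surfaces \cite{Kha05} and for hyperk\"ahler manifolds \cite{DIK06}, even if the variety moves in its complex deformation class. These results rest on the classification of surfaces and on period maps. Neither tool is available for, say, a rational variety of higher dimension, and the cone conjecture does not apply there.

We answer Question~\ref{question} under a hypothesis which only concerns the action on divisor classes. Write $\KAut(X)$ for the group of holomorphic and antiholomorphic automorphisms of $X$. Call a subgroup $\Gamma \leq \KAut(X)$ \textit{hyperbolic} if it preserves a subspace of $N^1(X)_{\Q}$ containing an ample class, together with a quadratic form of signature $(1,m)$, $m \geq 0$, on this subspace.

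\begin{theorem} \label{MAIN THEOREM}
Let $X$ be a smooth complex projective variety and let $\Gamma \leq \KAut(X)$ be hyperbolic.
\begin{enumerate}
\item The real structures contained in $\Gamma$ fall into finitely many deformation classes. In particular, their real loci have finitely many diffeomorphism types.
\item If $H^1(X,T_X)=0$, they define finitely many real forms up to isomorphism. If in addition $\Gamma=\KAut(X)$, then $\Aut(X)/\Aut^0(X)$ is finitely presented.
\end{enumerate}
\end{theorem}

Nothing is assumed on the dimension or the canonical class, and $\Gamma$ need not be finitely generated. The theorem applies to all real forms in the following situations.

\begin{corollary} \label{MAIN COROLLARY}
A smooth complex projective variety $X$ has finitely many real forms up to deformation if one of the following holds:
\begin{enumerate}
\item there is a $\KAut(X)$-equivariant dominant rational map from $X$ to a projective variety with an invariant ample class, whose general fibre is an irreducible surface of irregularity zero;
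\item $X$ is birational to a projective hyperk\"ahler manifold.
\end{enumerate}
\end{corollary}

The varieties with infinitely many real forms in \cite{Les18, DO19, DOY20, DOY21, DGL22} are all of the first kind. We do not settle Question~\ref{question} for arbitrary $X$: the hyperbolic form is used in an essential way in Sections~\ref{section: geodesics} and~\ref{section: finiteness}.

The proof replaces $\Gamma$, which can be wild, by a larger monodromy group $G$, and shows that $G$ is geometrically finite (Theorem~\ref{thm: geometrically finite}). For automorphism groups of varieties of Calabi--Yau type, geometric finiteness is deduced from the cone conjecture; see \cite{Ben17, Kik24}. Here we have to produce ample classes of bounded degree along a geodesic between two far apart points of a $G$-orbit, where the known ample classes have huge degree. We first show that cohomology stays bounded along the geodesic. We then prove a theorem of Matsusaka type in which bounds on cohomology replace the polarisation (Theorem~\ref{thm: criterion}). This second step involves no group and no quadratic form.

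Section~\ref{section: real structures} reduces the problem to a statement on the monodromy group. Section~\ref{section: Frobenius} formulates the bounds on cohomology, and Section~\ref{section: geodesics} verifies them along geodesics. The next four sections prove Theorem~\ref{thm: criterion}: we derive B\'ezout inequalities in Section~\ref{section: Bezout}, find a bounded birational model in Section~\ref{section: model}, determine which curves on it lift in Section~\ref{section: germs}, and recover ample classes in Section~\ref{section: ample}. Theorem~\ref{MAIN THEOREM} and Corollary~\ref{MAIN COROLLARY} are proved in Section~\ref{section: finiteness}.

Unless stated otherwise, varieties are complex. We refer to \cite{Laz04} for volumes, Fujita approximation, Seshadri constants and vanishing theorems.

\section{Real structures and monodromy} \label{section: real structures}

\textit{Deformation equivalence} of smooth real projective varieties is generated by the relation of being fibres of a real smooth projective family over the same connected component of the real locus of the base. It preserves the diffeomorphism type of the real locus. The group $\KAut(X)$ acts on $\NS(X)$ by sending a divisor to its image. This preserves ample classes, intersection numbers and $K_X$. In the same way we identify $\NS(X)$ with the N\'eron--Severi group of the conjugate variety $\overline{X}$.

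Fix a smooth projective variety $X_0$ of dimension $n$, a group $\Gamma \leq \KAut(X_0)$, and a $\Gamma$-invariant free subgroup $\Lambda \leq \NS(X_0)$ of rank $\rho$ which contains an ample class and a positive multiple of $K_{X_0}$. Put $V=\Lambda \otimes \R$.

A \textit{marked variety} is a smooth projective variety $X$ of dimension $n$ with an injective homomorphism $\mu\colon \Lambda \to \NS(X)$ whose image contains an ample class. We use $\mu$ to view $V$ inside $N^1(X)_{\R}$. Marked varieties form an algebraic stack $\fM$, locally of finite type. Smooth charts are given by the marked varieties embedded in projective space by a complete linear system of a fixed class in $\Lambda$ without higher cohomology; these charts are unramified over the Hilbert scheme. The group $\GL(\Lambda)$ acts on $\fM$ by $g\cdot(X,\mu)=(X,\mu g^{-1})$, commuting with complex conjugation.

\begin{lemma} \label{lemma: finite type}
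Let $A_1,\ldots,A_\rho$ be a basis of $\Lambda$ and $c>0$. The marked varieties on which the $A_i$ are ample, and on which all intersection numbers of the $A_i$ and $K_X$ are at most $c$ in absolute value, form an open substack of finite type of $\fM$.
\end{lemma}
\begin{proof}
By \cite{KM83}, a fixed multiple of each $A_i$ is very ample. So $X$ embeds with bounded degree in a product of projective spaces of bounded dimension, and the embedding determines $\mu$ up to torsion.
\end{proof}

Put $\fM_0=\fM_{\mathrm{red}}$ and let $\fM_{i+1}$ be the reduced singular locus of $\fM_i$. The \textit{strata} of $\fM$ are the connected components of the $\fM_i \setminus \fM_{i+1}$. They are smooth and irreducible, and an open substack of finite type meets finitely many of them. Let $\fS$ be the stratum containing $X_0$.

\begin{definition}
The \textit{monodromy group} is $\Mon=\{\, g \in \GL(\Lambda) \mid g\fS=\fS \text{ or } g\fS=\overline{\fS} \,\}$. We write $\cA \subset \Lambda$ for the set of classes which are ample on some member of $\fS$.
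\end{definition}

As ampleness is open, $\cA$ is the set of classes in $\Lambda$ which are ample on a very general member of $\fS$. The group $\Mon$ contains the image of $\Gamma$. It preserves $\cA$, the intersection numbers on $V$ and the canonical class $K \in V$.

\begin{proposition} \label{prop: reduction}
Suppose that the real structures in $\Gamma$ map to finitely many conjugacy classes of $\Mon$. Then they fall into finitely many deformation classes. If $H^1(X_0,T_{X_0})=0$, they define finitely many real forms.
\end{proposition}
\begin{proof}
An element $\sigma \in \Mon$ with $\sigma^2=1$ fixes $l+\sigma l \in \cA$ for every $l \in \cA$. So each real structure $\sigma \in \Gamma$ fixes a class $l_\sigma \in \cA$ taken from finitely many $\Mon$-orbits.

Embed $X_0$ by a sufficiently ample line bundle which is real for $\sigma$ and has its class in $\Lambda$. The corresponding chart of $\fM$ carries the real structure $(X,\mu) \mapsto (\overline{X},\mu\sigma)$, for which $X_0$ is a real point. The preimage of $\fS$ is smooth and real near this point, so the nearby real points are Zariski dense in its component through $X_0$. Hence $(X_0,\sigma)$ has arbitrarily small real deformations on which the invariant class $l_\sigma$ is ample. There $2l_\sigma$ is the class of a real line bundle. Since $l_\sigma^n$ and $K \cdot l_\sigma^{n-1}$ take finitely many values, \cite{KM83} shows that these deformations are real points of finitely many Hilbert schemes of smooth subvarieties. The real loci of these schemes have finitely many connected components.

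If $H^1(X_0,T_{X_0})=0$, small real deformations of $(X_0,\sigma)$ are trivial. We then use instead the open subsets of the Hilbert schemes where $H^1(X,T_X)=0$. On their real loci, the real isomorphism class is locally constant.
\end{proof}

A virtually abelian subgroup of $\GL(\Lambda)$ is finitely generated and has finitely many conjugacy classes of elements of finite order. So Proposition~\ref{prop: reduction} applies whenever the image of $\Gamma$ is virtually abelian.

\section{Cohomology of Frobenius pull-backs} \label{section: Frobenius}

We now define the quantity which will replace the degree of a polarisation. Write $h^{\ast}=\sum_i h^i$. Let $E$ be a vector bundle on a smooth projective variety $Y$, and spread out $(Y,E)$ over a finitely generated ring $R \subset \C$. For a closed point $\mathfrak{p}$ of $\operatorname{Spec} R$ and a power $q$ of its residue characteristic, let $E_{\mathfrak{p}}^{(q)}$ be the pull-back of $E_{\mathfrak{p}}$ under the $q$-th power Frobenius. Put
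\[ \hh(E)=\inf_{S}\ \sup_{\mathfrak{p} \in S}\ \limsup_{q \to \infty}\ q^{-\dim Y}\, h^{\ast}\bigl(Y_{\mathfrak{p}},E_{\mathfrak{p}}^{(q)}\bigr), \]
where $S$ runs over the nonempty open subsets of $\operatorname{Spec} R$. This does not depend on the model. It is subadditive in short exact sequences, does not increase on passing to a direct summand, and is submultiplicative for exterior tensor products. For a line bundle $L$, both $\vol(L)$ and $|L^{\dim Y}|$ are at most $(\dim Y)!\,\hh(L)$, by semicontinuity and Riemann--Roch. When we estimate $\hh$, we tacitly spread out finitely many further objects, and drop $\mathfrak{p}$ from the notation.

\begin{definition} \label{def: controlled}
Fix a norm $|\cdot|$ on $V$. A set $\cX$ of marked varieties is \textit{controlled} if there are constants $c,c_0,c_1,\ldots$ such that every $X \in \cX$ satisfies:
\begin{enumerate}[label=\rm{(C\arabic*)}]
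\item the sum of the Betti numbers of $X$ is at most $c$, and $K_X \in V$ with $|K_X| \leq c$; \label{C1}
\item there is $\alpha \in V$ with $|\alpha| \leq c$ and $\vol(\alpha+v) \geq 1$ for all $v \in V$ with $|v| \leq 1$; \label{C2}
\item $\hh(\Omega_X^{\otimes d} \otimes L) \leq c_d(1+|L|)^n$ for all $d \geq 0$ and all line bundles $L$ with class in $V$. \label{C3}
\end{enumerate}
\end{definition}

No bound on any ample class appears in this definition. The following theorem, proved in Section~\ref{section: ample}, provides one.

\begin{theorem} \label{thm: criterion}
A controlled set of marked varieties of dimension $n \geq 2$ is contained in an open substack of finite type of $\fM$.
\end{theorem}

To verify the conditions we use the device behind the algebraic Morse inequalities \cite{Ang96}. Let $H_1,\ldots,H_s$ be very ample divisors on a projective scheme $Y$ over a field, and choose a sequence of general members of each $|H_l|$. For $\mathbf{j}=(j_1,\ldots,j_s)$, let $Y_{\mathbf{j}}$ be the intersection of the first $j_l$ members of $|H_l|$, for all $l$.

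\begin{lemma} \label{lemma: restriction}
For every vector bundle $E$ on $Y$ and all integers $a_1,\ldots,a_s$,
\[ h^{\ast}\bigl(Y,E(a_1H_1+\cdots+a_sH_s)\bigr) \leq \sum_{\mathbf{j}} |a_1|^{j_1}\cdots|a_s|^{j_s}\, h^{\ast}(Y_{\mathbf{j}},E). \]
If all $a_l \geq 0$, the same holds for each $h^i$ in place of $h^{\ast}$.
\end{lemma}
\begin{proof}
For $a \geq 0$, the restriction sequences to $H$ give
\begin{align*}
h^i(E(aH)) &\leq h^i(E)+\textstyle\sum_{b=1}^{a} h^i(E(bH)|_H), \\
h^{\ast}(E(-aH)) &\leq h^{\ast}(E)+\textstyle\sum_{b=0}^{a-1} h^{\ast}(E(-bH)|_H).
\end{align*}
The claim follows by induction on $\dim Y$ and on $s$.
\end{proof}

\section{Conditions along geodesics} \label{section: geodesics}

In this section, $\Gamma$ preserves a rational quadratic form $Q$ of signature $(1,\rho-1)$ on $V$, and its image in $\GL(\Lambda)$ is not virtually abelian. In particular $n \geq 2$. Let $\HH$ be a sheet of $\{Q=1\}$, let $\Or^+(\Lambda)$ be the group of isometries of $\Lambda$ preserving $\HH$, and put
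\[ G=\Mon \cap \Or^+(\Lambda). \]
This is a nonelementary discrete group of isometries of the hyperbolic space $\HH$. Its limit set consists of isotropic rays; let $U \subset V$ be their span. We let $\SO^0(U)$ act trivially on $U^{\perp}$. Fix a member $X$ of $\fS$ on which all classes of $\cA$ are ample.

\begin{lemma} \label{lemma: limit set}
For a suitable choice of the sheet $\HH$, all limit rays of $G$ are nef on $X$, and $G$ contains the image of $\Gamma$. The group $\SO^0(U)$ preserves $K$ and the intersection numbers on $V$.
\end{lemma}
\begin{proof}
Take distinct $g_i \in G$ such that $g_i/\|g_i\|$ converges. The limit has rank one, and its image is spanned by a limit ray. Applying it to a class of $\cA$ outside its kernel gives a nef isotropic class $\xi \neq 0$. Choose $\HH$ with $\xi$ on its boundary. Every $G$-orbit in the limit set is dense, so all limit rays are nef. The group $\Gamma$ normalises $G$, so an element of $\Gamma$ exchanging the sheets would send $\xi$ to the opposite of a limit ray. This is impossible, as the nef cone contains no line.

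Let $U' \subset U$ be invariant under a subgroup of finite index of $G$. As this subgroup fixes no isotropic line, either $U'$ or its orthogonal complement in $U$ meets $\HH$, and then contains the limit set. So $U'=U$ or $U'=0$. A connected Lie subgroup of $\SO^0(U)$ acting irreducibly is the whole group \cite[Theorem 1.1]{DSO01}. Hence the identity component of the Zariski closure of $G$ maps onto $\SO^0(U)$. Since $\SO^0(U)$ is simple and noncompact while $\Or(U^{\perp})$ is compact, the Zariski closure contains $\SO^0(U)$.
\end{proof}

Each $x \in \HH$ defines a norm on $V$ by $|v|_x^2=2Q(v,x)^2-Q(v)$. Points at bounded distance define uniformly equivalent norms. Fix $o \in \HH \cap U$.

\begin{proposition} \label{prop: interpolation}
There are constants $c,c_0,c_1,\ldots$ such that, for all $g_1,g_2 \in G$ and every $x$ on the segment $[g_1o,g_2o]$, the variety $X$ satisfies \ref{C1}--\ref{C3} for the norm $|\cdot|_x$.
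\end{proposition}
\begin{proof}
In this proof, ``bounded'' and $\lesssim$ refer to constants which may depend on $d$, but not on $g_1$, $g_2$, $x$ or $L$. Condition~\ref{C1} holds because $\SO^0(U)$ fixes $K$ and is transitive on $\HH \cap U$.

\textit{The ends.} Choose a basis of $\Lambda$ inside $\cA$. By Lemma~\ref{lemma: finite type}, the marked varieties $g^{-1}\cdot X$, $g \in G$, lie in a substack of finite type. So there are multiples $A_1,\ldots,A_\rho$ of the basis vectors such that all $gA_l$ are classes of very ample line bundles on $X$, and for each $g \in G$ there is an exact sequence
\begin{equation} \label{eq: resolution}
E_n \to \cdots \to E_0 \to \Omega_X^{\otimes d} \to 0
\end{equation}
in which each $E_l$ is a sum of boundedly many bounded powers of $gA_1$. Put $A=g_1\sum A_l$ and $B=g_2\sum A_l$.

\textit{The geodesic.} Some geodesic joining two limit rays passes within bounded distance of $g_1o$ and of $g_2o$. This is clear if the segment is short. Otherwise, fix three limit rays. Seen from $g_1o$, one of their translates by $g_1$ makes an angle bounded from below with the segment, and similarly at $g_2o$. These two rays extend the segment to a uniform quasi-geodesic, which proves the claim.

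After moving $x$ by a bounded distance, we thus have $x=\xi_++\xi_-$ with $\xi_{\pm}$ nef and isotropic, and $g_1o$, $g_2o$ are within bounded distance of
\[ x_1=e^{T_1}\xi_++e^{-T_1}\xi_-, \qquad x_2=e^{-T_2}\xi_++e^{T_2}\xi_-, \qquad T_1,T_2 \geq 0. \]
On $W=\langle \xi_+,\xi_-\rangle^{\perp}$, the norms at $x$, $x_1$ and $x_2$ agree. Lemma~\ref{lemma: limit set} gives $|v_1\cdots v_n| \lesssim \prod |v_i|_y$ for all $y \in \HH \cap U$. Taking $y=x_1$ and $y=x_2$, we find for $i+j+k=n$ that
\[ \xi_+^i\xi_-^jA^k \lesssim e^{(j-i)T_1}, \qquad \xi_+^i\xi_-^jB^k \lesssim e^{(i-j)T_2}. \]
One of the two exponents is nonpositive, so
\begin{equation} \label{eq: key}
\min\bigl(\xi_+^i\xi_-^jA^k,\ \xi_+^i\xi_-^jB^k\bigr) \lesssim 1.
\end{equation}

\textit{Condition \ref{C3}.} Let $E=\Omega_X^{\otimes d}$ and $\ell=1+|L|_x$, and write $L=t_+\xi_++t_-\xi_-+w$ with $w \in W$. Choose ample rational classes $\eta_{\pm} \in V$ so close to $\xi_{\pm}$ that \eqref{eq: key} still holds for them, and that $w'=L-t_+\eta_+-t_-\eta_-$ has norm $\lesssim 1+|w|_x$ at $x_1$ and at $x_2$. Take very ample divisors $H_{\pm}$ of class $m\eta_{\pm}$, with complete intersections $Y_{ij}$ of dimension $k=n-i-j$ as in Lemma~\ref{lemma: restriction}.

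After reduction to positive characteristic, write $L^{\otimes q}=L_q(a_+H_++a_-H_-)$ with $a_{\pm}=\lfloor qt_{\pm}/m \rfloor$. The class of $L_q$ is $qw'+O(1)$, where $O(\cdot)$ may depend on everything except $q$. Hence $L_q=M_q(\sum b_l\,g_1A_l)$, where $|b_l| \lesssim q(1+|w|_x)+O(1)$ and the $M_q$ lie in finitely many numerical classes. The sequence \eqref{eq: resolution} stays exact after Frobenius pull-back and restriction to $Y_{ij}$. Twist it by $L_q$, and apply Lemma~\ref{lemma: restriction} on $Y_{ij}$ to each term, with the divisors $g_1A_l$. Only zero-dimensional intersections contribute to the order $q^k$. The same can be done with $g_2$, so
\begin{equation} \label{eq: piece}
h^{\ast}\bigl(Y_{ij},E^{(q)} \otimes L_q\bigr) \lesssim q^k(1+|w|_x)^k\, m^{i+j} \min\bigl(\eta_+^i\eta_-^jA^k,\ \eta_+^i\eta_-^jB^k\bigr)+O(q^{k-1}).
\end{equation}
Lemma~\ref{lemma: restriction} on $X$ bounds $h^{\ast}(E^{(q)} \otimes L^{\otimes q})$ by the sum of these terms with weights $|a_+|^i|a_-|^j$. The powers of $m$ cancel, and we obtain $\hh(E \otimes L) \lesssim \ell^n$.

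\textit{Condition \ref{C2}.} The group $\SO^0(U)$ contains the maps which scale $\xi_{\pm}$ by $e^{\pm s}$ and fix $W$. So $\xi_+^i\xi_-^jW^k=0$ for $i \neq j$. Let $r$ be maximal such that $\Xi=\xi_+^r\xi_-^r$ is nonzero on $W^{n-2r}$. Then every product of $n$ classes of $V$ with more than $r$ factors $\xi_+$, or more than $r$ factors $\xi_-$, vanishes. As $\SO^0(U)$ is transitive on the possible pairs $(\xi_+,\xi_-)$, neither $r$ nor the maximum of $|\Xi\cdot w^{n-2r}|$ on the unit ball of $W$ depends on the pair. There is a uniform $\delta>0$ such that $\tfrac12A+w$ is ample for all $w \in W$ with $|w|_x \leq \delta$. Since $\xi_{\pm}$ are nef, it follows that $\Xi\cdot A^{n-2r} \gtrsim 1$.

Write $A=u_+\xi_++u_-\xi_-+w_0$, so that $|w_0|_x \lesssim 1$. For large $\tau$, consider a rational class
\[ \beta=\tau x+w_0+v=t_+\xi_++t_-\xi_-+w, \qquad |v|_x \leq \delta. \]
The class $A'=w+u_+\xi_++u_-\xi_-$ exceeds $\tfrac12A$ by an ample class. So $\Xi\cdot w^{n-2r}=\Xi\cdot A'^{\,n-2r} \gtrsim 1$, and $\beta^n \gtrsim \tau^{2r}$ once $\tau$ exceeds a uniform constant.

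We bound the higher cohomology of $q\beta$ as above, now over $\C$, with $E=\cO_X$ and $q$ divisible. In the definition of $w'$ and $a_{\pm}$ we replace $t_{\pm}$ by nearby rational numbers, so that $L_q=qw'$. As $a_{\pm} \geq 0$, only the higher cohomology of $qw'$ on the $Y_{ij}$ enters. Consider the contribution of $Y_{ij}$ to the coefficient of $q^n$, as $\eta_{\pm} \to \xi_{\pm}$ and $w' \to w$.

If $i>r$ or $j>r$, it tends to zero by \eqref{eq: piece}. If $i+j<2r$, it is $\lesssim \tau^{2r-1}$. If $i=j=r$, write $w'=N_1-N_2$ with $N_1,N_2$ ample and rational, and $N_2$ tending to $|u_+|\xi_++|u_-|\xi_-$; this is possible since $A'$ is ample. The Morse inequalities \cite{Ang96} give
\[ h^l(Y_{rr},qw') \leq q^k\, N_1^{k-l}N_2^{l}\cdot Y_{rr}+o(q^k). \]
For $l \geq 1$ we have $N_1^{k-l}N_2^l\eta_+^r\eta_-^r \to 0$, so this contribution also tends to zero.

By Riemann--Roch, $\vol(\beta) \gtrsim 1$ for a uniform choice of $\tau$. By continuity this holds for all $|v|_x \leq \delta$, and a bounded multiple of $\tau x+w_0$ satisfies~\ref{C2}.
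\end{proof}

\section{Two B\'ezout inequalities} \label{section: Bezout}

From here to the end of Section~\ref{section: ample}, the variety $X$ runs through a controlled set $\cX$, and $n \geq 2$. A number is \textit{bounded} if it is bounded independently of $X$, and $\lesssim$ has the corresponding meaning. A variety, a morphism or a constructible set is \textit{bounded} if it belongs to a family of finite type independent of $X$. By Noetherian induction, closures, images, components, normalisations, resolutions and flattenings of bounded objects can be chosen bounded, and bounded varieties have bounded Betti numbers. We fix a basis of $\Lambda$ and line bundles $L_1,\ldots,L_\rho$ on $X$ representing it.

The line bundles at our disposal may have large base loci, so intersection numbers do not count solutions of equations. Koszul complexes take over this task.

\begin{lemma} \label{lemma: points}
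A section of a vector bundle $E$ on a smooth projective variety $Y$ has at most $\sum_j \hh(\bigwedge^j E^{\vee})$ isolated zeros.
\end{lemma}
\begin{proof}
In the derived category, the Frobenius pull-back of the Koszul complex is a direct sum over the connected components of the zero set. At an isolated zero with ideal $I$, the summand has $H^0=\cO/I^{[q]}$, of length at least $q^{\dim Y}$. The total hypercohomology has dimension at most $\sum_j h^{\ast}((\bigwedge^jE^{\vee})^{(q)})$.
\end{proof}

\begin{lemma} \label{lemma: curves}
Let $D$ be a line bundle on $X$ with class in $V$. Let the integral curve $C$ be a generically reduced component of the zero scheme of $n-1$ sections of $D$. Then
\[ |v\cdot C| \lesssim |v|\,(1+|D|)^{n-1} \qquad \text{for all } v \in V. \]
\end{lemma}
\begin{proof}
Let $\nu\colon \widetilde{C} \to X$ be the normalisation of $C$ and $\mathcal{K}$ the Koszul complex of the sections. We have a map $\mathcal{K} \to \nu_{\ast}\cO_{\widetilde{C}}$. Dualising it and using the self-duality of $\mathcal{K}$, we get maps
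\[ \mathcal{F}:=\nu_{\ast}\omega_{\widetilde{C}} \otimes \omega_X^{-1} \longrightarrow \mathcal{K}((n-1)D) \longrightarrow \nu_{\ast}\cO_{\widetilde{C}}((n-1)D) \]
in the derived category, which are isomorphisms at the generic point of $C$. Twist by a line bundle $L$ with class in $V$, and pull back by Frobenius, which is flat. The sheaf $(\mathcal{F} \otimes L)^{(q)}$ is pure of dimension one, so the composite map is injective. Hence $H^0((\mathcal{F} \otimes L)^{(q)})$ injects into the hypercohomology of the middle term.

On the other hand $h^0 \geq \chi$ for a sheaf of dimension one, and by Riemann--Roch the coefficient of $q^n$ in $\chi((\mathcal{F} \otimes L)^{(q)})$ is
\[ \operatorname{ch}_n(\mathcal{F} \otimes L)=g(\widetilde{C})-1+(L-\tfrac12K_X)\cdot C. \]
So \ref{C3} gives $(L-\tfrac12K_X)\cdot C \lesssim (1+|L|+|D|)^n$. Put $M=\max_i|L_i\cdot C|$; then $|K_X\cdot C| \leq bM$ with $b$ bounded. Let $m=\lceil 1+b+|D| \rceil$ and choose $L=\pm mL_i$ with $L\cdot C=mM$. We find $\tfrac12 mM \lesssim m^n$, as required.
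\end{proof}

\section{Existence of a bounded birational model} \label{section: model}

Condition~\ref{C2} only gives sections of unspecified multiples. Our next aim is to find sections of bounded ones. For rational classes, write $u \leq v$ if $v-u$ is the class of an effective $\Q$-divisor; we omit pull-backs. We may take $\alpha$ rational in \ref{C2}. Note that $|v|\alpha+v$ is big for every $v \neq 0$.

\begin{lemma} \label{lemma: comparable}
There are a smooth projective modification $X' \to X$, an ample $\Q$-divisor $P$ on $X'$ and a bounded integer $b$ such that $P \leq \alpha \leq bP$.
\end{lemma}
\begin{proof}
Let $M \leq \alpha$ be any ample $\Q$-divisor on a smooth modification of $X$. For divisible $m$, the intersection of $n-1$ general members of $|mM|$ maps birationally onto a curve to which Lemma~\ref{lemma: curves} applies, with $D$ of class $m\alpha$. Letting $m$ grow, we get $M^{n-1}\cdot\alpha \lesssim 1$.

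Take a Fujita approximation $\alpha=P+F$, with $P$ ample, $F$ effective and $P^n \geq \tfrac12$. While $P-tF$ is big, \cite[Theorem A]{BFJ09} gives
\[ \tfrac{d}{dt}\vol(P-tF)=-n\,\langle (P-tF)^{n-1}\rangle\cdot F. \]
For rational $t \geq 0$, the positive product is a limit of classes $M^{n-1}$ with $M \leq P-tF$ as above, and $M^{n-1}\cdot F \leq M^{n-1}\cdot\alpha \lesssim 1$. So $P-tF$ is big for some rational $t \gtrsim 1$, and then $\alpha \leq (1+1/t)P$.
\end{proof}

The next proof uses integrality to exclude small volumes, in the spirit of \cite{Bir23}.

\begin{proposition} \label{prop: birational}
There is a line bundle $D_0$ on $X$, with bounded class in $V$, such that $|D_0|$ defines a birational map and each $D_i=D_0+L_i$ has a nonzero section.
\end{proposition}
\begin{proof}
Choose a line bundle $D$ with bounded class in $\Lambda$ such that $D-\alpha$ and all $D-\alpha+L_i$ are big. After enlarging $b$, we have $P \leq D \leq bP$ and $K_X \leq bP$. Let $\mathcal{B} \subset X'$ be a countable union of proper subvarieties which contains the supports of effective divisors realising these inequalities. We also let it contain, for each $m$ such that $|K_X+mD|$ is birational, the base locus and the locus where the map from $X'$ is not a local isomorphism onto its image. Put
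\[ \varepsilon=\inf\,\bigl\{\,(P^k\cdot Z)^{1/k} \bigm| Z \subset X' \text{ a subvariety of dimension } k \geq 1,\ Z \not\subset \mathcal{B}\,\bigr\}>0. \]
By \cite[Theorem 3.1]{EKL95}, the Seshadri constant of $P$ at a very general point is at least $\varepsilon/n$. Let $m=\lfloor 2n^2/\varepsilon \rfloor+1$, so that the constant of $mP$ exceeds $2n$. As $mD \geq mP$ and $mD+L_i \geq mP$, Nadel vanishing shows that $K_X+mD$ and all $K_X+mD+L_i$ define birational maps.

It remains to bound $\varepsilon$ from below; assume $\varepsilon \leq 1$. Choose $Z \not\subset \mathcal{B}$ with $P^k\cdot Z \leq (2\varepsilon)^k$. Pass to a modification on which the moving part $M$ of $|K_X+mD|$ is free, and to the strict transform of $Z$. Both $P$ and $M$ are nef and big on $Z$, and $M \leq 2mbP$. So the integer $D\cdot M^{k-1}\cdot Z$ is positive, and
\[ 1 \leq D\cdot M^{k-1}\cdot Z \leq b\,(2mb)^{k-1}P^k\cdot Z \lesssim \varepsilon. \qedhere \]
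\end{proof}

Choose general sections $s_0,\ldots,s_{n+1}$ of $D_0$ and nonzero sections $t_i$ of $D_i$ for $1 \leq i \leq \rho$. The $s_j$ map $X$ birationally onto a hypersurface $Y=\{\Phi=0\} \subset \PP^{n+1}$, with $\Phi$ monic in $s_{n+1}$. Its degree is at most $\vol(D_0)$, hence bounded. Put $\Phi'=\partial\Phi/\partial s_{n+1}$.

Let $\hX \to X$ be the $\mathbb{G}_m^{\rho+1}$-torsor on which the sections of $D_0,\ldots,D_\rho$ become functions. It has dimension $N=n+\rho+1$. It is quasi-affine, because an ample line bundle of $X$ becomes trivial on it. We obtain an equivariant birational morphism to a bounded hypersurface,
\[ \varphi=(s_0,\ldots,s_n,t_1,\ldots,t_\rho,s_{n+1})\colon \hX \longrightarrow \hY=\{\Phi=0\} \subset \A^{N+1}. \]
The Jacobian of the first $N$ coordinates is $J=t_1\cdots t_\rho\det(s_j,\partial s_j)_{0 \leq j \leq n}$, a section of $K_X+(n+1)D_0+\sum_{i \geq 1}D_i$. On $\hU=\{J\Phi' \neq 0\}$ the map $\varphi$ is \'etale, hence an open immersion. As $\hX$ is irreducible and separated, $\varphi^{-1}(\varphi(\hU))=\hU$.

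\section{Lifting germs of curves} \label{section: germs}

We will reconstruct $X$ from the germs of curves on $\hY$ which lift to $\hX$. Whether a germ lifts can be read off from an approximation:

\begin{lemma} \label{lemma: Hensel}
Let $\delta$ and $u$ be holomorphic germs from $(\C^s,0)$ to $\hX$ and $\hY$. Let $a \neq 0$ be a common multiple of $J\circ\delta$ and $\Phi'\circ\varphi\circ\delta$, and let $b$ be a function vanishing at $0$. If $u \equiv \varphi\circ\delta \bmod a^2b$, then $u=\varphi\circ\delta'$ for a germ $\delta' \equiv \delta \bmod ab$.
\end{lemma}
\begin{proof}
Tougeron's implicit function theorem \cite[III.3.2]{Tou72} gives $\delta' \equiv \delta \bmod ab$ such that $\varphi\circ\delta'$ and $u$ have the same first $N$ coordinates. Their last coordinates are roots of the same polynomial $\Phi$ and differ by some $\epsilon \in (ab)$. By Taylor's formula, the product of $\epsilon$, of $\Phi'\circ\varphi\circ\delta$ and of a unit vanishes. So $\epsilon=0$.
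\end{proof}

Let $\Theta=\Theta_1\Phi'$, where $\Theta_1 \neq 0$ is a polynomial of bounded degree in the first $N$ coordinates, homogeneous for the torus action. Let $\Delta \subset X$ be the divisor of $J\Theta$; its class is bounded. A germ $u\colon(\C,0) \to \hY$ is \textit{admissible} if $u(z) \in \varphi(\hU) \cap \{\Theta \neq 0\}$ for $z \neq 0$. It then defines a germ on $X$, centred at some point $p$, and there is a unique $\lambda \in \Z^{\rho+1}$ such that $z^{\lambda}\cdot u$ lifts to $\hX$. The \textit{type} of $u$ is $\theta=(\lambda,e,m)$, where $e$ is the order of $\Delta$ along the germ and $m=\mult_p\Delta \leq e$.

\begin{proposition} \label{prop: types}
Let $\cC \to T$ be a smooth morphism of relative dimension one and $u\colon\cC \to \hY$ a morphism, both bounded. For $\zeta \in \cC$, let $u_\zeta$ be the germ at $\zeta$ of the restriction of $u$ to the fibre. Let $\cC_\theta$ be the set of $\zeta$ for which $u_\zeta$ is admissible of type $\theta$.
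\begin{enumerate}
\item The types which occur are bounded.
\item Each $\cC_\theta$ is constructible, and for every bounded subvariety $S \subset \cC$, the closure of $\cC_\theta \cap S$ is bounded.
\item If all $u_\zeta$ are admissible, then the $\cC_\theta$ are bounded.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) If $u_\zeta$ is constant in $Y$, then $e=0$. Otherwise, the component of the fibre through $\zeta$ maps with bounded degree onto a bounded curve in $Y$. This curve is generically cut out by $n-1$ forms of bounded degree, so Lemma~\ref{lemma: curves} bounds the degree of $\Delta$ on its transform in $X$. This bounds $e$ and $m$. As $J$ lies in the ideals $(s_0,\ldots,s_n)$ and $(t_i)$, their orders along $z^{\lambda}\cdot u_\zeta$ lie between $0$ and $e$. Their orders along $u_\zeta$ are bounded too, and so $\lambda$ is bounded.

(ii) We may assume that $S \subset \A^r$ is affine and that the fibres have a common \'etale coordinate near $S$. By Lemma~\ref{lemma: Hensel} with $a=z^e$ and $b=z$, a point $\zeta$ lies in $\cC_\theta$ if and only if there is $p \in X$ with the following property: $\mult_p\Delta=m$, and some $2e$-jet of a curve on $\hX$ centred over $p$, along which $\Delta$ has order $e$, maps to the $2e$-jet of $z^{\lambda}\cdot u_\zeta$. Such a point $p$ is the centre of the germ on $X$, so it is unique.

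This property depends only on $\zeta$ and on the $(2e+1)$-jets at $p$ of the $s_j$ and $t_i$. In local coordinates and trivialisations, these jets lie in a vector space $\mathcal{J}$, on which the group $\mathcal{G}$ of jets of changes of coordinates and trivialisations acts linearly. The property defines a bounded $\mathcal{G}$-invariant constructible subset of $\mathcal{J} \times \A^r$. It suffices to treat one invariant locally closed piece $\Sigma$ of it. Let $Z \subset X \times \A^r$ be the corresponding set of pairs $(p,\zeta)$; it projects injectively to $\A^r$.

For bounded $d$, the closure of $\Sigma$ is cut out by the $\mathcal{G}$-module of polynomials of degree at most $d$ vanishing on it. So $Z$ is open in the zero set of a section of $E \boxtimes \cO(d)$ on $X \times \PP^r$, where $E$ is associated with the dual module. The reductive quotient of $\mathcal{G}$ is $\GL_n \times \mathbb{G}_m^{\rho+1}$. Hence each $\bigwedge^jE^{\vee}$ has a filtration of bounded length whose quotients are direct summands of bundles $\Omega_X^{\otimes d'} \otimes L$, with $d'$ and $|L|$ bounded. Now add $k$ general affine linear equations on $\A^r$. By Lemma~\ref{lemma: points} and \ref{C3}, the resulting system has a bounded number of isolated solutions. This number is at least the sum of the degrees of the closures of the images of the $k$-dimensional components of $Z$. This proves (ii).

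(iii) The $\cC_\theta$ now partition $\cC$. In a bounded irreducible subvariety $S$, exactly one of them is dense. By (i) and (ii), the others lie in a bounded proper closed subset of $S$. We conclude by induction on $\dim S$.
\end{proof}

\begin{corollary} \label{cor: Theta}
We can choose $\Theta_1$ such that $\{\Theta \neq 0\} \subset \varphi(\hU)$.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop: types} with $\Theta_1=1$ to the preimages of all lines under the \'etale map $\hY \cap \{\Phi' \neq 0\} \to \A^N$. At each point $y$, a general line gives an admissible germ, and an admissible germ has type zero if and only if $y \in \varphi(\hU)$. So the closed subset $\{\Phi' \neq 0\} \setminus \varphi(\hU)$ is the image of $\bigcup_{\theta \neq 0}\cC_\theta$, hence also of its closure, and is bounded. Therefore $\hY \setminus \varphi(\hU)$ is bounded. Its image under the finite map $\hY \to \A^N$ is a proper closed subset invariant under the torus, and we choose $\Theta_1$ vanishing on it.
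\end{proof}

We keep this choice. Then $\varphi$ is an isomorphism over $\{\Theta \neq 0\}$, and $\Theta$ vanishes wherever $J$ does.

\section{Existence of bounded ample classes} \label{section: ample}

Put $Z_k=\{\,p \in X \mid \mult_p\Delta \geq k\,\}$. We first reconstruct $X \setminus Z_k$, using a family of curves modelled on Drinfeld's description of formal arcs \cite{Dri02}. We then use the topology of $X$ to show that $Z_k$ is soon empty.

\begin{proposition} \label{prop: open part}
Fix $k \geq 1$. There are a bounded resolution $Y_k \to Y$ and a bounded open subset $Y_k^{\circ} \subset Y_k$ such that the birational map $f\colon Y_k \dashrightarrow X$ restricts to a proper morphism $Y_k^{\circ} \to X \setminus Z_k$. The bounds depend on $k$.
\end{proposition}
\begin{proof}
\textit{A family of curves.} Put $\kappa=2k+2$ and $\Psi=\Theta_1\Phi$, so that $\partial\Psi/\partial s_{n+1}=\Theta$. Let $T$ be the reduced scheme of pairs $(g,h)$, where $g \in \C[z]$ is monic of some degree $1 \leq e<k$ and $h \in \C[z]^{N+1}$ has degree at most $\kappa e$, such that
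\[ \Psi(h)=g^{\kappa}a, \qquad \Theta(h)=gb \]
for polynomials $a,b$ with $b$ coprime to $g$. Put $u=h+(0,\ldots,0,g^{\kappa-1}w)$. Then
\[ g^{-\kappa}\Psi(u)=a+bw+g^{\kappa-2}w^2(\cdots) \]
is a polynomial whose derivative in $w$ is $\Theta(u)/g$. Let $\cC \subset T \times \A^2_{z,w}$ be the locus where the polynomial vanishes and its derivative does not. It is \'etale over $T \times \A^1_z$, and $u$ maps it to $\hY$. On $\cC$, the divisor $\{\Theta=0\}$ equals $\{g=0\}$. It maps isomorphically onto $\{g=0\} \subset T \times \A^1_z$, so it is finite and flat over $T$. In particular, all germs $u_\zeta$ are admissible.

By Proposition~\ref{prop: types}, the set $T' \subset T$ of parameters over which all germs lift to $\hX$ is bounded and constructible. Split it into irreducible locally closed pieces, and let $S$ be the disjoint union of the normalisations of their closures in $T$. The scheme $\cC_S=\cC \times_T S$ is normal, and $u$ lifts to $\hX$ outside $\{g=0\}$. A regular function on $\hX$ pulls back to a function which is regular on the general fibre over each component of $S$. Every component of $\{g=0\}$ dominates a component of $S$, so the function has no poles. Thus, if we embed $\hX$ as an open subset of an affine variety, the lift extends to a morphism from $\cC_S$ to that variety. The preimage of $\hX$ is the set where $\lambda=0$.

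Let $\cW$ be the disjoint union of $\{\Theta \neq 0\} \subset \hY$ and of the open subset of $\cC_S$ where $\lambda=0$ and $m<k$. It is bounded by Proposition~\ref{prop: types}, and we have constructed a morphism $\cW \to X \setminus Z_k$.

\textit{Lifting arcs.} Let $\gamma(\tau)$ be a germ of a curve on $X$, centred at $p \notin Z_k$ and not contained in $\Delta$. We claim that it lifts to $\cW$ after a ramified base change. This is clear if $p \notin \Delta$. Otherwise, choose a germ $\delta(\tau,z)$ on $\hX$ such that $\delta(\tau,0)$ lies over $\gamma(\tau)$ and $\Theta$ has order $e<k$ along $\delta(0,z)$. By Weierstrass preparation, $\Theta\circ\varphi\circ\delta$ is a unit times a monic polynomial $g \in \C\{\tau\}[z]$ of degree $e$. Let $h$ be the remainder of $\varphi\circ\delta$ modulo $zg^{\kappa}$. Then $(g,h)$ is a germ of a curve in $T$, and $z=w=0$ defines a germ in $\cC$ above it, along which $u=\varphi\circ\delta(\tau,0)$.

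Near this germ we have $u \equiv \varphi\circ\delta \bmod g^{2k+1}$. Since $\mult_p\Delta<k$, and $\Theta$ vanishes wherever $J$ does, $J$ divides $\Theta^k$ near $p$. Lemma~\ref{lemma: Hensel}, applied with $g^k$ and $g$, lifts $u$ to a germ $\delta'(\tau,z)$ with the same centre as $\delta$. Hence $(g,h)$ lies in $T'$ for all small $\tau$, and lifts to $S$ after a ramified base change. The germ $z=w=0$ then lies in $\cW$ and maps to $\gamma$.

\textit{Flattening.} Consider the closure in $\cW \times Y$ of the graph of $\cW \dashrightarrow Y$. By \cite[5.2.2]{RG71}, there is a bounded resolution $Y_k \to Y$ such that its strict transform $\cW' \subset \cW \times Y_k$ is flat over $Y_k$. Let $Y_k^{\circ}$ be the image of $\cW'$, a bounded open set. The map $f$ becomes a morphism to $X \setminus Z_k$ on the faithfully flat cover $\cW'$, so it is such a morphism on $Y_k^{\circ}$.

Let $(y,p)$ lie in the closure of the graph of $f$, with $p \notin Z_k$. Choose a germ of a curve through $(y,p)$ whose generic point lies in the locus over which the strict transform changes nothing. By the previous step it lifts to $\cW \times Y_k$, and the lift lies in the closed subset $\cW'$. So $y \in Y_k^{\circ}$, which proves properness.
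\end{proof}

\begin{lemma} \label{lemma: multiplicity}
The set $Z_k$ is empty for some bounded $k$.
\end{lemma}
\begin{proof}
Fix $k$. A proper birational morphism of smooth varieties is injective on rational cohomology, so $X \setminus Z_k$ has bounded Betti numbers by Proposition~\ref{prop: open part}. By Poincar\'e duality and \ref{C1}, so does $Z_k$. Let $Z'$ be the union of the components of $Z_k$ of dimension greater than $j$. In the exact sequence
\[ H^{2j-1}(Z') \to H^{2j}_c(Z_k \setminus Z') \to H^{2j}(Z_k), \]
the first group has weights less than $2j$. The second is pure of weight $2j$, and its dimension is the number of $j$-dimensional components of $Z_k$. So the number of components of $Z_k$ is bounded in terms of $k$.

Suppose that $Z_k \neq \emptyset$. Then $Y_k^{\circ} \neq Y_k$. Take a general complete intersection curve of bounded degree through a point $y \notin Y_k^{\circ}$. By properness, its transform $C \subset X$ passes through a point $p \in Z_k$. By Lemma~\ref{lemma: curves}, $\mult_p\Delta \leq \Delta\cdot C<k'$, where $k'$ depends on $k$ but not on $X$. Thus $Z_{k'} \subsetneq Z_k$.

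Put $k_0=1$ and $k_{i+1}=k_i'$. Record the numbers of components of $Z_{k_i}$ of dimensions $n-1,\ldots,0$ as a vector in $\mathbb{N}^n$. As long as $Z_{k_i} \neq \emptyset$, these vectors decrease strictly in the lexicographic order, and the $i$-th vector lies in a finite set independent of $X$. Since the lexicographic order is a well-ordering, K\"onig's lemma bounds the length of such sequences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: criterion}]
By Proposition~\ref{prop: open part} and Lemma~\ref{lemma: multiplicity}, there is a birational morphism $f\colon Y_k \to X$ from a bounded smooth projective variety. The pull-backs of the divisors of $s_0$ and of the $t_i$ have bounded degree, by Lemma~\ref{lemma: curves} applied to a general complete intersection curve. So the tuples $(Y_k,f^{\ast}L_1,\ldots,f^{\ast}L_\rho)$ are fibres of one smooth projective family with line bundles, over a base of finite type.

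Given $X \in \cX$, choose $\rho$ linearly independent combinations of the $L_i$ which are very ample on $X$ and have no higher cohomology. As $Rf_{\ast}\cO_{Y_k}=\cO_X$, their pull-backs are globally generated without higher cohomology. They therefore remain globally generated over a Zariski open neighbourhood in the base. So these $\rho$ classes are nef on every $X' \in \cX$ whose parameter lies in this neighbourhood. As $V$ contains an ample class of $X'$, the interior of the cone which they span is ample on $X'$. This interior contains a basis of $\Lambda$.

Every subset of a Noetherian space is quasi-compact, so finitely many such bases suffice for all of $\cX$. The intersection numbers are bounded by \ref{C1} and \ref{C3}, and Lemma~\ref{lemma: finite type} applies.
\end{proof}

\section{Finitely many real forms up to deformation} \label{section: finiteness}

We return to the setting of Section~\ref{section: geodesics}. The arithmetic group $\Or^+(\Lambda)$ has finite covolume in $\HH$. So it preserves a possibly empty family of disjoint open horoballs, and acts cocompactly on their complement $\HH_0$. We may assume $o \in \HH_0$.

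\begin{theorem} \label{thm: geometrically finite}
Every point of $\HH_0$ lying on a segment between two points of $Go$ is within bounded distance of $Go$. Consequently, $G$ is geometrically finite and has finitely many conjugacy classes of involutions.
\end{theorem}
\begin{proof}
For each such point $x$, choose $\gamma_x \in \Or^+(\Lambda)$ with $\gamma_xo$ at bounded distance from $x$. By Proposition~\ref{prop: interpolation}, the marked varieties $\gamma_x^{-1}\cdot X$ form a controlled set for the norm $|\cdot|_o$. By Theorem~\ref{thm: criterion}, only finitely many strata $\gamma_x^{-1}\fS$ occur. So the $\gamma_x$ lie in finitely many cosets $G\gamma$, which proves the first statement. It says that $G$ is relatively quasiconvex in $\Or^+(\Lambda)$, and this implies geometric finiteness \cite{Hru10}.

An involution $\sigma \in G$ fixes the midpoint of $[o,\sigma o]$. If the midpoint lies in $\HH_0$, then a $G$-conjugate of $\sigma$ moves $o$ by a bounded distance, which leaves finitely many possibilities. Otherwise $\sigma$ preserves the horoball containing the midpoint. The segment enters this horoball at a point of $\HH_0$, so after conjugation the horoball is one of the finitely many at bounded distance from $o$. The stabiliser in $G$ of a horoball is virtually abelian, and has finitely many conjugacy classes of involutions.
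\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN THEOREM}]
Write $X_0$ for the given variety. If the invariant subspace does not contain $K_{X_0}$, we add $K_{X_0}$ as an orthogonal vector of negative square. Multiplying the preimage of the subspace in $\NS(X_0)$ by the order of the torsion subgroup gives a lattice $\Lambda$ as in Section~\ref{section: real structures}.

The image of $\Gamma$ in $\GL(\Lambda)$ is either virtually abelian or, by Lemma~\ref{lemma: limit set}, contained in the group $G$ of Theorem~\ref{thm: geometrically finite}. In both cases Proposition~\ref{prop: reduction} applies. This proves (i) and the first claim of (ii).

Suppose that $H^1(X_0,T_{X_0})=0$ and $\Gamma=\KAut(X_0)$. Then $X_0$ is an open, hence dense, point of $\fS$, so $\Mon$ is the image of $\Gamma$. This image is therefore virtually abelian or geometrically finite, and in either case finitely presented \cite{Bow93}. The image of $\Aut(X_0)$ has index at most two in it. Finally, $\Aut(X_0)/\Aut^0(X_0) \to \GL(\Lambda)$ has finite kernel, because $\Lambda$ contains an ample class.
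\end{proof}

To deduce the corollary, we need to lift a hyperbolic form from a quotient.

\begin{lemma} \label{lemma: splitting}
Let $X$ be a smooth projective variety of dimension $n \geq 2$ and $\Gamma \leq \KAut(X)$. Suppose that $\Gamma$ acts through a finite group on an invariant subspace $N_0$ of $N=N^1(X)_{\Q}$, and preserves a form of signature $(1,m)$ on $N/N_0$. Then on every invariant subspace of $N$, the group $\Gamma$ acts through a virtually abelian group or preserves a form of signature $(1,m')$.
\end{lemma}
\begin{proof}
Let $\mathbf{G}$ be the Zariski closure of the image of $\Gamma$ in $\GL(N)$; it preserves intersection numbers. Suppose that $g \in \mathbf{G}(\R)$ acts trivially on $N_0$ and on $N/N_0$. For an ample class $A$, we have $g^jA=A+jE$ with $E=gA-A$. So $(A+jE)^n$ is constant in $j$, and $A^{n-1}E=A^{n-2}E^2=0$. By the Hodge index theorem $E=0$, and so $g=1$. Hence $\mathbf{G} \to \Or(N/N_0)$ has finite kernel.

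If $\Gamma$ acts on $N/N_0$ through an elementary group, its image in $\GL(N)$ is thus virtually abelian. Otherwise $\mathbf{G}$ is reductive, and $N \cong N_0 \oplus N/N_0$ as a representation. An invariant negative definite form on $N_0$ then gives an invariant hyperbolic form on $N$ without invariant isotropic line. Every invariant subspace is therefore hyperbolic or negative definite, and in the latter case $\Gamma$ acts on it through a finite group.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{MAIN COROLLARY}]
Let $\Gamma=\KAut(X)$. By Theorem~\ref{MAIN THEOREM} and the remark closing Section~\ref{section: real structures}, it suffices to check the hypothesis of Lemma~\ref{lemma: splitting} on an equivariant modification $X'$ of $X$, and to apply it to the subspace $N^1(X)_{\Q}$.

In case (i), let $X'$ be the functorial resolution of the graph of the map, and let $N_0$ be the kernel of the restriction to a general fibre. The intersection form of the fibre is an invariant hyperbolic form on $N/N_0$. As the fibre has irregularity zero, $N_0$ is spanned by prime divisors $D$ which do not dominate the base. Let $H$ be the pull-back of the invariant ample class. For each such $D$, some $jH-D$ is pseudo-effective, so the orbit of the class of $D$ is bounded, hence finite. Thus $\Gamma$ acts on $N_0$ through a finite group.

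In case (ii), take $X'=X$, and let $N_0$ be spanned by the components of the unique effective canonical divisor, which $\Gamma$ permutes. Then $N/N_0$ is the N\'eron--Severi space of the hyperk\"ahler model. The group $\Gamma$ acts on this model by holomorphic and antiholomorphic birational maps, and these preserve the Beauville--Bogomolov--Fujiki form.
\end{proof}

\end{document}
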